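\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\td{{\sf td}}
\def\pw{{\sf pw}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Tree-depth and pathwidth\\ of Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics of the tree-depth and the pathwidth of a critical Galton-Watson tree with finite offspring variance, conditioned to have $n$ vertices. Each grows as $\log_\beta n$, where the base does not depend on the offspring distribution: $2.158<\beta<2.160$ for tree-depth and $5.721<\beta<5.724$ for pathwidth. The fluctuations are bounded and have a universal limit law. The constants and the limit laws are determined by the fixed points of two operators that describe pruning of trees, and we prove that these fixed points attract every offspring distribution of finite variance. As a consequence, the tree-depth and the pathwidth of the critical Erd\H{o}s-R\'enyi graph equal $\frac23\log_\beta n$ up to a tight error.
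\end{abstract}

\section{Introduction and motivation}
Tree-depth and pathwidth are basic width parameters of graph theory, and both are nontrivial on trees. Tree-depth, also called the vertex ranking number, is the least height of an elimination tree, and it gives the cost of an optimal binary search in a tree \cite{NO,OP}. Pathwidth, also called vertex separation, governs graph searching and linear layouts \cite{DPS,EST}. Both can be computed on a given tree in linear time \cite{EST,Sch}. This paper asks how large they are on a typical tree. Our model is the critical Galton-Watson tree $T_n$ with finite offspring variance, conditioned to have $n$ vertices. It includes the uniform labeled, plane, and binary trees.

For a related parameter, the Horton-Strahler order, the answer is $\log_4 n$. This was found for binary trees by Flajolet, Raoult and Vuillemin \cite{FRV} and Kemp \cite{Kemp}, together with a periodic correction to the mean. Brandenberger, Devroye and Reddad \cite{BDR} extended the leading term to all offspring distributions of finite variance. Khanfir \cite{Kh1,Kh2} treated infinite variance and described the fluctuations for stable Galton-Watson trees.

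For tree-depth $\td$ and pathwidth $\pw$, the order of magnitude is known. The tree $T_n$ contains a path of length of order $\sqrt n$, and any tree can be halved by deleting a vertex. The pathwidth of a tree lies, up to additive constants, between its Horton-Strahler order and half of that order. To first order, this gives
\[\tfrac12\log_2 n\lesssim\td(T_n)\lesssim\log_2 n,\qquad \tfrac14\log_2 n\lesssim\pw(T_n)\lesssim\tfrac12\log_2 n.\]
Perarnau and Serra \cite{PS} showed that the critical random graph has tree-depth $\Theta(\log n)$. To our knowledge, even the existence of the leading constants has been open. We show that none of the four bounds is sharp:
\[\td(T_n)\sim c_{\td}\log_2 n,\quad c_{\td}\approx0.90,\qquad\qquad \pw(T_n)\sim c_{\pw}\log_2 n,\quad c_{\pw}\approx0.397.\]

\subsection{Invariance}
Our approach comes from Kovchegov and Zaliapin \cite{KZ}, who built on Burd, Waymire and Winn \cite{BWW}. They obtain the distribution of the Horton-Strahler order by iterating a single map, which is Newton's map for the equation $Q(x)=x$, with $Q$ the offspring generating function. They view each pruning as a magnification of $Q$ near $x=1$, and they identify the limits of repeated pruning with the fixed points of this magnification.

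Tree-depth and pathwidth do not depend on the root, so the part of a tree outside a descendant subtree matters as well. We record it by allowing trees to have holes. The iteration then acts on functions (Lem.~\ref{lem:rec}), and its invariants under magnification solve
\be\label{eq:intro}
\beta^{-1/2}U(\beta s)=\begin{cases}U-U'\,(U^2-s)&\text{for tree-depth},\\[2pt] U-V-U'V^2,\quad V=\dfrac{U^2-s}{2U},&\text{for pathwidth},\end{cases}
\ee
where $U=U(s)$ and $U(0)=1$. Each equation has exactly one nonconstant solution $(\beta,U)$ with the positivity properties that trees impose (Thms.~\ref{thm:inv} and~\ref{thm:att}). Lemma~\ref{lem:num} locates the two values of $\beta$.

\subsection{Attraction}
Theorem~\ref{thm:att} shows that the invariant solution attracts every critical offspring distribution of finite variance. Let $W$ be either parameter and let $T$ be the unconditioned tree. Then $P(W(T)>k+1)/P(W(T)>k)\to\beta^{-1/2}$. If the offspring distribution has a moment of order greater than two, then $\beta^{k/2}P(W(T)>k)$ has a positive limit.

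\subsection{Conditioned trees and random graphs}
Theorem~\ref{thm:main} is our main result. It gives the limit law of $W(T_n)$ and exponential tail bounds, assuming only finite variance. With a moment of order greater than two, it reads
\[P(W(T_n)>k)=F(cn\beta^{-k})+o(1),\qquad {\sf E}[W(T_n)]=\log_\beta(cn)+\Omega\big(\log_\beta(cn)\big)+o(1).\]
Here $F$ is a continuous distribution function, $\Omega$ is continuous with period one, and only $c$ depends on the offspring distribution. Corollary~\ref{cor:ER} sharpens the estimate of \cite{PS} for the critical random graph to $\frac23\log_\beta n$ plus a tight error.

\section{Preliminaries}
\subsection{Galton-Watson trees}
Let $\xi$ have distribution $\{q_j\}$ and generating function $Q$. The following is in force throughout.
\begin{assum}\label{asm}
${\sf E}[\xi]=1$ and $\sigma^2={\sf Var}(\xi)\in(0,\infty)$.
\end{assum}
Let $T$ be the corresponding plane Galton-Watson tree, $|T|$ its number of vertices, and $h=\gcd\{j:q_j>0\}$. We only consider $T_n$ for $n$ with $P(|T|=n)>0$. Put $x_\infty(z)={\sf E}[z^{|T|}]$, so that $x_\infty=zQ(x_\infty)$. It is classical \cite{Jan} that
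\be\label{eq:size}
P(|T|=n)\sim\frac{h\,n^{-3/2}}{\sqrt{2\pi\sigma^2}}\quad(n\equiv1 \bmod h),\qquad 1-x_\infty(z)\sim\frac{\sqrt{2(1-z)}}{\sigma}\quad(z\uparrow1).
\ee
Summing by parts twice, as in \cite[Prop.~1]{KZ}, gives
\be\label{eq:g}
Q(x)-x=(1-x)^2g(x),\qquad g(x)=\sum_{m\ge0}{\sf E}[(\xi-m-1)_+]\,x^m,\qquad g(1)=\sigma^2/2.
\ee
The function $g$ is continuous on the closed unit disc. It is H\"older continuous there if
\be\label{eq:mom}
{\sf E}[\xi^{2+\epsilon}]<\infty\quad\text{for some }\epsilon>0.
\ee
Constants $C$ may depend on $\{q_j\}$ and may change from line to line. For power series, $f\succeq f_1$ means that $f-f_1$ has nonnegative coefficients.

\subsection{Tree-depth and pathwidth}
\begin{Def}[{\bf Widths}]
The tree-depth of the empty graph is $0$. The tree-depth of a connected graph $G$ is $1+\min_v\td(G-v)$, and that of any graph is the maximum over its components. The pathwidth of $G$ is the least $k\ge0$ such that $G$ is a subgraph of an interval graph with no clique on $k+2$ vertices.
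\end{Def}
We write $W$ for either width. It is monotone under taking subgraphs, equals its maximum over components, and grows by at most one when an edge is added.
\begin{prop}[{\bf Pathwidth of a tree, \cite{EST,Sud}}]\label{prop:pw}
For a nonempty tree $\tau$ and $k\ge0$, the following are equivalent: {\rm(a)} $\pw(\tau)\le k+1$; {\rm(b)} there is no vertex $v$ such that three components of $\tau-v$ have pathwidth greater than $k$; {\rm(c)} there is a path $\Pi$ with $\pw(\tau-\Pi)\le k$.
\end{prop}

\subsection{Trees with holes, pruning}
A {\it tree with holes} is a finite object that is either a hole, or a root vertex with an ordered list of $j\ge0$ trees with holes. Its weight is the product of a factor $t$ for each hole and a factor $zq_j$ for each vertex whose list has length $j$. Its width is that of the graph formed by its vertices. Let $\cA_k$ be the set of trees with holes of width at most $k$, and let $x_k(t,z)$ be its total weight. A dot denotes $\partial/\partial t$, so $\dot x_k$ enumerates the members of $\cA_k$ with one distinguished hole.

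Write $\tau_v$ for the descendant subtree of $\tau$ rooted at $v$, and $\tau\setminus\tau_v$ for $\tau$ with this subtree replaced by a hole.
\begin{Def}[{\bf Pruning}]
The $k$-pruning of $\tau$ consists of the vertices $v$ with $\tau_v\notin\cA_k$. A tree is $k$-minimal if its $k$-pruning consists of the root alone.
\end{Def}
This is a reduction by a hereditary property, in the spirit of \cite{DW}. The leaves of the $k$-pruning are the vertices $v$ with $\tau_v$ $k$-minimal. The total weight of $k$-minimal trees is
\be\label{eq:R}
R_k=t+zQ(x_k)-x_k\succeq0.
\ee

\section{Main results}
\subsection{Distribution of the widths in recursive form}
The decompositions in the next proof also underlie the algorithms of \cite{EST,Sch}.
\begin{lem}[{\bf Recursions}]\label{lem:rec}
For tree-depth, $x_0=t$ and
\be\label{eq:rectd}
x_{k+1}=x_k+\dot x_kR_k.
\ee
For pathwidth, $x_0=t+zQ(t)$ and
\be\label{eq:recpw}
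x_{k+1}=x_k+N_k+\tfrac12zQ''(x_k)\,\dot x_kN_k^2,\qquad N_k=\frac{R_k}{1-zQ'(x_k)}.
\ee
\end{lem}
\begin{proof}
Let $\tau\notin\cA_k$. For tree-depth, suppose that $\td(\tau-w)\le k$ for a vertex $w$. Then $w\in\tau_v$ for every leaf $v$ of the $k$-pruning. Hence there is only one such leaf, and $\tau\setminus\tau_v\in\cA_k$. Conversely, if $\tau_v$ is $k$-minimal and $\tau\setminus\tau_v\in\cA_k$, then $\td(\tau-v)\le k$. This proves \eqref{eq:rectd}.

For pathwidth, $N_k$ enumerates the trees whose $k$-pruning has one leaf, since each vertex above that leaf contributes a factor $zQ'(x_k)$. These trees belong to $\cA_{k+1}$ by Prop.~\ref{prop:pw}(c). Suppose that the pruning has several leaves and $\pw(\tau-\Pi)\le k$ for a path $\Pi$. The path meets the descendant subtree of every leaf, so it has an endpoint in each. Thus there are exactly two leaves. If $v$ is their last common ancestor, then $\Pi\subset\tau_v$ and $\tau\setminus\tau_v\in\cA_k$. Two of the subtrees attached to $v$ are enumerated by $N_k$, and the others are in $\cA_k$. Conversely, the pruning of any tree of this form has two leaves, and the path between them satisfies Prop.~\ref{prop:pw}(c). This gives the last term of \eqref{eq:recpw}.
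\end{proof}

\begin{rem}
At $t=0$, $z=1$, the first two terms of \eqref{eq:recpw} form the map $S$ of \cite{KZ}; see \cite{ELS} for the link between orders and Newton's method. Equation \eqref{eq:rectd} is a form of Newton's method for reversion of a power series \cite{BK}, applied to $x-zQ(x)=t$.
\end{rem}

\begin{lem}[{\bf Factorization}]\label{lem:fact}
We have $R_{k+1}=R_kD_k$, where $D_k=\dot R_k+R_kP_k$ for tree-depth and $D_k=R_kP_k$ for pathwidth, with $P_k\succeq0$. For $k\ge2$, moreover, $D_k\succeq\dot x_k\tilde P_k$ with $\tilde P_k\succeq0$ and $\tilde P_k(0,z)\not\equiv0$.
\end{lem}
\begin{proof}
Put $y=x_{k+1}-x_k$ and $\eta_j=zQ^{(j)}(x_k)/j!\succeq0$. By \eqref{eq:R},
\[R_{k+1}=R_k-(1-\eta_1)y+\sum_{j\ge2}\eta_jy^j,\qquad \dot R_k=1-(1-\eta_1)\dot x_k.\]
Substituting \eqref{eq:rectd} or \eqref{eq:recpw}, we find that $R_{k+1}$ equals, respectively,
\[R_k\dot R_k+\sum_{j\ge2}\eta_j(\dot x_kR_k)^j\qquad\text{or}\qquad \eta_2N_k^2\dot R_k+\eta_2(y^2-N_k^2)+\sum_{j\ge3}\eta_jy^j.\]
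In the second case $y=N_k(1+\eta_2\dot x_kN_k)$. Both claims can be read from these expressions.
\end{proof}

\subsection{Rescaling}
Fix $z\in(0,1]$, and retain each vertex of $T$ independently with probability $z$. The weights with $t=1-z$ describe the cluster of the root, which may be empty. Hence
\[u_k(z)=1-x_k(1-z,z)\]
is the probability that this cluster has width greater than $k$. It is positive. By induction in Lem.~\ref{lem:rec}, the series $x_k(\cdot,z)$ therefore converges slightly beyond $1-z$. Define
\[\psi_z(u)=zu^2g(1-u)+(1-z)u,\qquad r_k(z)=\psi_z(u_k(z)).\]
Then $R_k=t-(1-z)+\psi_z(1-x_k)$. At $z=1$ we omit the argument:
\be\label{eq:ur}
u_k=P(W(T)>k)\to0,\qquad r_k=P(T\text{ is $k$-minimal})\sim\sigma^2u_k^2/2.
\ee
With $u=u_k(z)$ and $r=r_k(z)$, we magnify $x_k$ and $\psi_z$ by setting
\be\label{eq:resc}
A_k(t)=1-\frac{1-x_k(1-z+rt,z)}{u},\qquad \varphi_k(w)=\frac{\psi_z(uw)}{r}=\frac{zw^2g(1-uw)+w(1-z)/u}{zg(1-u)+(1-z)/u}.
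\ee
Thus $A_k(0)=0$, $A_k\succeq0$, and $B_k:=t+\varphi_k(1-A_k)=R_k(1-z+rt,z)/r\succeq0$. Lemma~\ref{lem:rec} becomes
\be\label{eq:exact}
A_{k+1}(t)=\frac{(A_k+\Delta_k)\big(\varphi_k(\rho_k)t\big)-\Delta_k(0)}{\rho_k},\qquad \rho_k=1-\Delta_k(0)=\frac{u_{k+1}(z)}{u_k(z)},
\ee
where $\Delta_k=A_k'B_k$ for tree-depth, and $\Delta_k=N+\frac12\varphi_k''(1-A_k)A_k'N^2$ with $N=B_k/\varphi_k'(1-A_k)$ for pathwidth. By \eqref{eq:resc},
\be\label{eq:delta}
\delta_k:=\sup_{|1-w|\le1}|\varphi_k(w)-w^2|\to0\qquad\text{as }\ u\to0\ \text{ and }\ (1-z)/u\to0.
\ee
Replacing $\varphi_k(w)$ by $w^2$ leads to the following operators.

\begin{Def}[{\bf Pruning operators}]\label{def:op}
For $A=\sum_{m\ge1}a_mt^m$, write $a=a_1$ and $B=t+(1-A)^2=\sum_{m\ge0}b_mt^m$. Let $\Delta=A'B$ for tree-depth, and $\Delta=N+A'N^2$ with $N=B/(2-2A)$ for pathwidth. Put
\[\rho=1-\Delta(0),\qquad \cR A(t)=\frac{(A+\Delta)(\rho^2t)-\Delta(0)}{\rho}=\sum_{m\ge1}a_m^+t^m.\]
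Let $\cK$ be the set of such series with $A\succeq0$ and $B\succeq0$.
\end{Def}
Writing $(f)_m$ for the coefficient of $t^m$, the condition $B\succeq0$ says that $a\le\frac12$ and $a_m\le\frac12(A^2)_m$ for $m\ge2$. The equation $\cR A=A$ is \eqref{eq:intro} with $U(s)=1-A(-s)$ and $\beta=\rho^{-2}$.

\begin{lem}[{\bf A priori bound}]\label{lem:maj}
Let $\kappa=\varphi_k'(1)$ and $a=A_k'(0)$. Then $\kappa a\le1$, and $A_k(t)\le w$ whenever $w\in[0,1]$ and $0\le\kappa at\le1-\varphi_k(1-w)$. Likewise, every $A\in\cK$ satisfies $A(t)\le1-\sqrt{1-2at}$ for $0\le t\le1/(2a)$.
\end{lem}
\begin{proof}
We have $\varphi_k(1-w)=1-\kappa w+\kappa H(w)$, where $H\succeq0$ has no constant or linear term. So $B_k\succeq0$ gives $\kappa a\le1$ and $at+H(A_k)\succeq A_k$. The hypothesis says that $at+H(w)\le w$. By induction on the degree, every partial sum of $A_k(t)$ is at most $w$. The same argument applies with $w^2$ in place of $\varphi_k(w)$.
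\end{proof}

\subsection{Invariant series}
A {\it backward orbit} is a sequence $A^{(0)},A^{(1)},\dots$ in $\cK$ with $\cR A^{(j+1)}=A^{(j)}$ whose first coefficients are bounded away from zero. We show that every backward orbit lies in a convex set on which $\cR$ contracts. All members of an orbit are images of other members. Hence a bound on $a_m^+$ that holds along the orbit is also a bound on $a_m$.

\begin{lem}[{\bf Contraction for tree-depth}]\label{lem:td}
For tree-depth, every backward orbit lies in
\[\cB=\big\{A:\ 0.31\le a\le\tfrac13,\quad 0\le a_m\le\omega_m:=\tfrac13\,8^{1-m}\ \text{ for all }m\big\}.\]
Let $\|A\|=\sup_m|a_m|/v_m$, where $v_1=2$ and $v_m=3^{2-m}$ for $m\ge2$. The derivative of $\cR$ has norm at most $0.96$ at every point of $\cB$.
\end{lem}
\begin{proof}
Here $\rho=1-a$ and $A+\Delta=(tA+A-A^2+A^3/3)'$. Therefore
\be\label{eq:coef}
a_m^+=(m+1)\rho^{2m-1}p_m,\qquad p_m=a_m+a_{m+1}-(A^2)_{m+1}+\tfrac13(A^3)_{m+1}.
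\ee
In particular, with $\gamma(a)=2a(1-a)^2\le\frac8{27}$,
\be\label{eq:first}
a^+=\gamma(a)+2\rho a_2,\qquad a_2^+=(a\rho)^3+3\rho^3\big((1-2a)a_2+a_3\big).
\ee
On $\cK$ we have $a_{m+1}-(A^2)_{m+1}\le-\frac12(A^2)_{m+1}\le-aa_m$ for $m\ge2$, so
\be\label{eq:upper}
a_m^+\le(m+1)\rho^{2m-1}\big(\rho a_m+\tfrac13(A^3)_{m+1}\big).
\ee

{\it Step 1: the first coefficient.} Let $\bar a_m$ and $\underline a_m$ be the supremum and infimum of $a_m$ over the orbit. They are finite by Lem.~\ref{lem:maj}. From $a_2\le a^2/2$ we get $a^+\le a(1-a)(2-a)<0.385$. The function $\gamma$ is concave on $[0,\frac12]$, so $\underline a_1\ge\min\{\gamma(\underline a_1),\gamma(0.385)\}$. Since $\gamma(0.385)>0.291$ and $\gamma(a)>a$ on $(0,0.29]$, this forces $\underline a_1>0.29$. Now \eqref{eq:first} gives $\underline a_2>0.0087$, and then $\underline a_1>0.291+1.23\cdot0.0087>0.3$.

The function $\rho^5a^2$ decreases for $a\ge0.3$. Thus \eqref{eq:upper} gives $\bar a_3\le0.471\bar a_3+0.061\bar a_2$, whence $\bar a_3\le\bar a_2/8$. By \eqref{eq:first},
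\[\bar a_2\le\big(\bar a_1(1-\bar a_1)\big)^3+0.541\,\bar a_2,\qquad \bar a_1\le\tfrac8{27}+1.4\,\bar a_2.\]
Starting from $\bar a_1\le0.385$, we obtain in turn $\bar a_2\le0.029$, $\bar a_1\le0.34$, $\bar a_2\le0.025$ and $\bar a_1\le\frac13$. Finally $\underline a_2\ge0.21^3+\frac8{27}\underline a_2$, so $\underline a_2>0.013$ and $\underline a_1\ge0.294+\frac43\cdot0.013>0.31$. From now on $\rho\le0.69$.

{\it Step 2: the other coefficients.} If $a_j\le\omega_j$ for $j<m$, then $\frac13(A^3)_{m+1}\le\frac8{27}\binom m2\omega_m$. By \eqref{eq:upper}, the bound $\bar a_m\le\omega_m$ follows from
\[(m+1)\,0.69^{2m-1}\Big(0.69+\tfrac8{27}\tbinom m2\Big)\le1.\]
For $m=2,3,4$ the left side is less than $0.98$, $0.99$ and $0.92$. For $m\ge4$ the ratio of consecutive values is at most $0.69^2(m+2)/(m-1)<1$. Hence the orbit lies in $\cB$.

{\it Step 3: the derivative.} We bound $J_m=\sum_j|\partial a_m^+/\partial a_j|\,v_j/v_m$ on $\cB$. From \eqref{eq:first},
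\begin{align*}
J_1&=|2\rho(1-3a)-2a_2|+\rho\le0.10+0.69,\\
J_2&=6\rho^2\,|a^2(1-2a)-(5-8a)a_2-3a_3|+3\rho^3\big(\tfrac43-2a\big)\le0.245+0.704.
\end{align*}
In the second line, the expression between the bars lies in $[-0.085,0.038]$. For $m\ge3$ and $1\le j\le m+1$, equation \eqref{eq:coef} gives
\[\frac{\partial a_m^+}{\partial a_j}=(m+1)\rho^{2m-1}b_{m+1-j}-{\bf 1}_{\{j=1\}}(m+1)(2m-1)\rho^{2m-2}p_m.\]
Bounding positive and negative terms separately, we have on $\cB$
\be\label{eq:b}
b_0=1,\qquad 0\le b_1\le0.38,\qquad |b_i|\le\tfrac19(i-1)8^{2-i}\quad(i\ge2),
\ee
and $|p_m|\le\big(0.38+\frac18+\frac8{27}\binom m2\big)\omega_m$. The term with $p_m$ thus contributes to $J_m$ at most
\[\tfrac29(m+1)(2m-1)\big(\tfrac38\cdot0.69^2\big)^{m-1}\Big(0.505+\tfrac8{27}\tbinom m2\Big).\]
This is less than $0.198$ for $m=3$ and less than $0.102$ for $m\ge4$. Also $\sum_i|b_i|3^{i-1}<1.57$. Therefore
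\[J_3\le0.626\big(\tfrac13+0.38+\tfrac13+\tfrac16\big)+0.198<0.96,\qquad J_m\le0.373\cdot1.57+0.102<0.7\quad(m\ge4).\qedhere\]
\end{proof}

\begin{lem}[{\bf Contraction for pathwidth}]\label{lem:pw}
For pathwidth, every backward orbit lies in
\[\cB=\Big\{A\succeq0:\ 0.31\le a\le0.34,\quad \sum_{m\ge2}a_m\le0.1\Big\}.\]
Let $\|A\|=\sum_m|a_m|$. The derivative of $\cR$ has norm at most $0.96$ at every point of $\cB$.
\end{lem}
\begin{proof}
Here $\rho=(2-a)/4$ and
\be\label{eq:pwfirst}
N=\frac12+\frac{1-a}2\,t-\frac{A-at}2+\frac{tA}{2(1-A)},\qquad a^+=\frac\rho2\,(1+2a-a^2+a_2).
\ee
Since $0\le a_2\le a^2/2$ on $\cK$,
\[2+3a-4a^2+a^3\le8a^+\le2+3a-3a^2+\tfrac12a^3.\]
These bounds send $[0,\frac12]$ into $[0.25,0.352]$, and the latter into $[0.31,0.34]$. Lemma~\ref{lem:maj} gives $A(1)-a\le1-\sqrt{1-2a}-a<0.1$. So the orbit lies in $\cB$.

Write $\|f\|_s=\sum_m|(f)_m|s^m$, a submultiplicative norm. On $\cB$ we have $\rho\le0.4225$ and $\rho^2<0.18$, and \eqref{eq:pwfirst} yields the following upper bounds.
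\[\begin{array}{c|ccc}
s&\|A\|_s&\|A'\|_s&\|N\|_s\\ \hline
0.18&0.065&0.376&0.57\\
0.5&0.195&0.44&0.75
\end{array}\]
Put $Y=A+\Delta=\frac12+\frac A2+\frac t{2(1-A)}+A'N^2$, so that $a_m^+=\rho^{2m-1}(Y)_m$. Then
\[\frac{\partial Y}{\partial a_j}=t^jE+jt^{j-1}N^2,\qquad E=\frac12-A'N+\frac{t(1+2A'N)}{2(1-A)^2}.\]
The table gives $\|E\|_{0.18}\le0.87$, $\|N^2\|_{0.18}\le0.325$ and $\|Y-Y(0)\|_{0.5}\le0.66$. For $j\ge2$,
\[\|\partial\cR A/\partial a_j\|\le0.87\rho^{2j-1}+0.325j\rho^{2j-3}<0.4.\]
For $j=1$, the constant term $\frac14$ of $N^2$ drops out, but $\rho$ also varies. As $(2m-1)0.18^{m-1}\le2.16\cdot2^{-m}$,
\begin{align*}
\|\partial\cR A/\partial a_1\|&\le0.87\rho+\frac{0.075}{0.18}\,\rho+\frac14\sum_{m\ge1}(2m-1)\rho^{2m-2}|(Y)_m|\\
&\le0.368+0.177+0.357<0.96.\qedhere
\end{align*}
\end{proof}

In both cases $\cR$ is continuously differentiable near each point of $\cB$ in the stated norm. Indeed, $A\mapsto A+\Delta$ is analytic into the bounded holomorphic functions on $|t|<2$ for tree-depth, and on $|t|<\frac12$ for pathwidth. These radii exceed $3\rho^2$ and $\rho^2$, respectively.

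\begin{thm}[{\bf Uniqueness of the invariant series}]\label{thm:inv}
For each width there is at most one backward orbit, and it is constant. In particular, $\cR$ has at most one fixed point $A^*\in\cK$ with $a>0$.
\end{thm}
\begin{proof}
The set $\cB$ is convex and bounded. By Lems.~\ref{lem:td} and~\ref{lem:pw}, corresponding members of two backward orbits are within distance $0.96^j\,{\rm diam}\,\cB$ for every $j$, so they coincide. Comparing an orbit with its shift shows that it is constant.
\end{proof}

\subsection{Attraction}
\begin{thm}[{\bf Attraction property}]\label{thm:att}
The fixed point $A^*$ exists. Let $\rho_*$ be its value of $\rho$, and put $\beta=\rho_*^{-2}$.
\begin{description}
\item[(a)] Suppose that $z_k\in(0,1]$ and $(1-z_k)/u_k(z_k)\to0$. Then $A_k$, formed with $z=z_k$, converges to $A^*$ uniformly on $|t|\le1.44$. In particular, $u_{k+1}/u_k\to\beta^{-1/2}$ and $r_{k+1}/r_k\to\beta^{-1}$.
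\item[(b)] Under \eqref{eq:mom}, $r_k\sim c\beta^{-k}$ for some $c>0$.
\end{description}
\end{thm}
\begin{proof}
(a) For each $k$, form $A_j$ for all $j\le k$ with the same $z=z_k$. Since $u_k(z_k)\le u_j(z_k)\le u_j$, we have $z_k\to1$, and \eqref{eq:delta} shows that $\delta_j\to0$ as $j\to\infty$, uniformly in $k\ge j$. By Cauchy's estimates, the derivatives of $\varphi_j$ converge inside the disc $|1-w|<1$. In particular $\kappa=\varphi_j'(1)\to2$. By Lem.~\ref{lem:maj}, $|A_j|\le0.9$ on $|t|\le0.9$ for all large $j$.

Thus every sequence of values of $k$ has a subsequence along which, for each $i\ge0$, $A_{k-i}$ converges near the origin to a limit $A^{(i)}$. The limits lie in $\cK$, and $\cR A^{(i+1)}=A^{(i)}$ by \eqref{eq:exact}.

We check that their first coefficients are bounded away from zero. For pathwidth, $a^+\ge\frac14$ on $\cK$. For tree-depth, note that $\varphi_j(w)/w^2$ is nonincreasing on $(0,1]$. So $\kappa\le2$ and $\varphi_j(\rho_j)\ge\rho_j^2$. With $a=A_j'(0)=1-\rho_j$, equation \eqref{eq:exact} gives
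\[A_{j+1}'(0)\ge\frac{\varphi_j(\rho_j)}{\rho_j}\,(2a-\kappa a^2)\ge\gamma(a).\]
Choose $j_0$ so that $a\le1/\kappa\le0.53$ for $j_0\le j\le k$. On $[0,0.53]$ we have $\gamma(a)\ge\min\{a,0.2\}$. Finally, $\dot x_{j_0}\ge1$ gives $A_{j_0}'(0)\ge r_{j_0}(z_k)/u_{j_0}(z_k)\to r_{j_0}/u_{j_0}>0$.

So the limits form a backward orbit. By Thm.~\ref{thm:inv}, $A^*$ exists and $A_k\to A^*$ near the origin. The first coefficient of $A^*$ is at most $0.34$, and $0.68\cdot1.45<0.99$. Hence Lem.~\ref{lem:maj} gives $|A_k|\le0.9$ on $|t|\le1.45$ for large $k$, and Vitali's theorem gives the uniform convergence. For $z_k=1$, the two ratios in the statement are $\rho_k$ and $\varphi_k(\rho_k)$.

(b) Let $z=1$. Since $3\rho_*^2<1.43$, part (a), equation \eqref{eq:exact} and Cauchy's estimates give
\[A_{k+1}-\cR A_k=O(\delta_k),\qquad \cR A_k\to A^*,\qquad\text{uniformly on }|t|\le3.\]
The supremum over this disc dominates a multiple of either norm $\|\cdot\|$. So $\|A_k-A^*\|\to0$, and for large $k$,
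\[\|A_{k+1}-A^*\|\le0.97\,\|A_k-A^*\|+C\delta_k.\]
Under \eqref{eq:mom}, $\delta_k$ is bounded by a positive power of $u_k$ times a constant, so it decays exponentially. The same is then true of $\|A_k-A^*\|$ and of $\beta r_{k+1}/r_k-1=\beta\varphi_k(\rho_k)-1$. Hence $\beta^kr_k$ has a positive limit.
\end{proof}

\subsection{Explicit bounds on the exponents}
\begin{lem}[{\bf Exponents}]\label{lem:num}
We have $2.158<\beta<2.160$ for tree-depth and $5.721<\beta<5.724$ for pathwidth. In both cases the coefficients of $B^*=t+(1-A^*)^2$ satisfy $2b_2>b_1^2$.
\end{lem}
\begin{proof}
For tree-depth, the equations $a_m=(m+1)\rho^{2m-1}p_m$ express $a_2,a_3,\dots$ successively as rational functions of $a$. Differentiating in $a$, we get for $a_m\ge0$
\[\sum_{j=1}^{m+1}b_{m+1-j}\,a_j'\ge\frac{a_m'}{(m+1)\rho^{2m-1}}.\]
We have $a_2'=1/(2\rho^2)-1+2a\ge0.67$. As long as the preceding coefficients obey the bounds defining $\cB$, \eqref{eq:b} then gives
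\begin{gather*}
a_3'\ge0.63a_2'-\tfrac19\ge0.46a_2',\qquad a_4'\ge1.21a_3'-\tfrac19a_2'-\tfrac1{36}\ge0.8a_3',\\
a_5'\ge2.3a_4'-\tfrac19a_3'-\tfrac1{36}a_2'-\tfrac1{192}>0.
\end{gather*}
So the values of $a$ for which $a_1,\dots,a_4$ obey those bounds form an interval, on which $a_5$ increases. Evaluation to six decimals gives
\[\begin{array}{c|cccr}
a&a_2&a_3&a_4&a_5\quad\\ \hline
0.3193&0.017190&0.001104&0.000032&-0.000085\\
0.3195&0.017334&0.001206&0.000162&0.000245
\end{array}\]
Both points lie in the interval. The fixed point has $0\le a_5\le\omega_5<0.000082$. Hence $0.3193<a<0.3195$, and $\beta=(1-a)^{-2}$ is as claimed.

For pathwidth, the first two fixed point equations are
\[a_2=e(a):=\frac{8a}{2-a}-1-2a+a^2,\qquad 4a_2=\rho^3\big(a(3+a^2)+6(1-a)a_2+3a_3\big),\]
and $e$ is increasing. Since $0\le a_3\le aa_2$,
\[\frac{a(3+a^2)}{4\rho^{-3}-6+6a}\le e(a)\le\frac{a(3+a^2)}{4\rho^{-3}-6+3a}.\]
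For $a\in[0.31,0.34]$ both bounds lie in $[0.018,0.023]$, which forces $a\in[0.327,0.329]$. There they lie in $[0.0199,0.0206]$, which forces $0.3277<a<0.3280$. This gives the claim for $\beta=16/(2-a)^2$.

In both cases $b_2=a^2-2a_2>0.066$ and $b_1^2=(1-2a)^2<0.131$.
\end{proof}

\subsection{Size of a tree of large width}
So far we have controlled the variable $t$, which counts holes. To control $z$, which counts vertices, we show that sparse deletions rarely change the width.

\begin{lem}[{\bf Scaling of the size}]\label{lem:lap}
For $s\in[0,1]$ and $z_k=e^{-sr_k}$,
\be\label{eq:lap}
\frac{R_k(0,z_k)}{r_k}\to B^*(-s),\qquad {\sf E}\big[z_k^{|T|}\,\big|\,W(T)>k\big]\to1-A^*(-s)-\sqrt s.
\ee
\end{lem}
\begin{proof}
Let $\ell_k=2^k$ for tree-depth and $\ell_k=2\cdot3^k$ for pathwidth. Every tree of width greater than $k$ has a set of at most $\ell_k$ vertices that spans a subtree of width greater than $k$. This is clear for $k=0$. By the proof of Lem.~\ref{lem:rec}, a tree has $\td>k+1$ if and only if it contains two disjoint subtrees with $\td>k$. This gives the induction step for tree-depth, and Prop.~\ref{prop:pw}(b) gives it for pathwidth. By Thm.~\ref{thm:att}(a) and Lem.~\ref{lem:num}, $r_k\ell_k\to0$.

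Let $H_L$ count the vertices of $T$ whose descendant subtree has height at least $L$. The paths from the root to $\ell_k$ given vertices contain at most $L\ell_k+H_L$ vertices. If these are all retained, for a set as above, then the root cluster has width greater than $k$. Therefore, for any $M>0$,
\[0\le u_k-u_k(z_k)\le P(|T|>M/r_k)+sr_kL\ell_ku_k+sr_k\,{\sf E}\big[H_L;\,|T|\le M/r_k\big].\]
Given that the $i$-th vertex in depth-first order exists, its descendant subtree is a copy of $T$. So \eqref{eq:size} gives ${\sf E}[H_L;|T|\le m]\le C\sqrt m\,P({\rm height}(T)\ge L)$. Using \eqref{eq:ur}, we find
\[\limsup_{k\to\infty}\Big(1-\frac{u_k(z_k)}{u_k}\Big)\le CM^{-1/2}+C\sqrt M\,P({\rm height}(T)\ge L).\]
Letting $L\to\infty$ and then $M\to\infty$ shows that $u_k(z_k)\sim u_k$.

Hence $r_k(z_k)\sim r_k$, and Thm.~\ref{thm:att}(a) applies to $z_k$. Evaluate $A_k$ and $B_k$ at $t=-(1-z_k)/r_k(z_k)\to-s$. This gives the first limit in \eqref{eq:lap}, and also $(1-x_k(0,z_k))/u_k\to1-A^*(-s)$. The conditional expectation equals $(x_\infty(z_k)-x_k(0,z_k))/u_k$, so the second limit follows from \eqref{eq:size} and \eqref{eq:ur}.
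\end{proof}

By the continuity theorem for Laplace transforms, the law of $r_k|T|$ given $W(T)>k$ converges weakly to a limit that does not depend on $\{q_j\}$. We need a local version. Put $\pi_k(n)=P(|T|=n\,|\,W(T)>k)$.

\begin{lem}[{\bf Local limit}]\label{lem:llt}
The limit law has a continuous density $f$, and
\[\sup_{n\equiv1\bmod h}\Big|\frac{\pi_k(n)}{hr_k}-f(nr_k)\Big|\to0.\]
Moreover, for each integer $l\ge0$ we have $\pi_k(n)\le C_l\,r_k(nr_k)^l$ for all $k\ge0$ and $n\ge1$.
\end{lem}
\begin{proof}
Set $t=0$. For a nonzero series $G(z)\succeq0$ with $G(1)<\infty$, write $[G]=|G(e^{i\theta})|/G(1)\le1$. This quantity is multiplicative, and its value for a sum is at most the largest of its values for the terms. From \eqref{eq:R},
\[x_\infty-x_k=R_k\Big(1-z\,\frac{Q(x_\infty)-Q(x_k)}{x_\infty-x_k}\Big)^{-1},\]
and the last factor has nonnegative coefficients. So the characteristic function $\chi_k$ of $\pi_k$ satisfies $|\chi_k(\theta)|\le[R_k]$.

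Put $D_{-1}=R_0$ and $d_j=[D_j]$. By Lem.~\ref{lem:fact}, $R_k=\prod_{-1\le j<k}D_j$. Each term in the Leibniz expansion of $\dot R_k$ contains all but one of these factors. Hence the same lemma gives
\[d_k\le\max_{-1\le i<k}\ \prod_{-1\le j<k,\ j\ne i}d_j.\]
Suppose that $d_j,d_{j+1}\le e^{-\epsilon}$ at some $\theta$. By induction, $d_i\le e^{-\epsilon}$ for all $i\ge j$. Then $d_i\le e^{-\epsilon(i-j-1)}$, and so
\be\label{eq:decay}
|\chi_k(\theta)|\le\exp\Big\{-\epsilon\tbinom{k-j-1}2\Big\}\qquad(k>j).
\ee

We claim that there are $\epsilon,C>0$ such that every $\theta\in(0,\pi/h]$ has such an index $j$ with $\theta\le Cr_j$. Let $Z_j$ have generating function $D_j(z)/D_j(1)$. By \eqref{eq:lap}, $r_jZ_j$ converges in law, and the limit has Laplace transform $B^*(-\beta s)/B^*(-s)$ for small $s$. Its variance is $(\beta^2-1)(2b_2-b_1^2)$, which is positive by Lem.~\ref{lem:num}. Its characteristic function therefore has modulus less than one on some interval $(0,\zeta_0]$. Thus, for some $\epsilon>0$ and all large $j$,
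\[d_j\le e^{-\epsilon}\qquad\text{whenever}\quad(\beta+1)^{-2}\zeta_0\le\theta/r_j\le\zeta_0.\]
Since $r_j/r_{j+1}\to\beta$, this proves the claim for $\theta$ below some $\theta_0>0$. For $j\ge2$, the series $\dot x_j$ contains $z^i$ for every $i$ with $q_i>0$: take a single hole, or a star with one leaf replaced by a hole. By the last part of Lem.~\ref{lem:fact}, $d_2,d_3<1$ on $[\theta_0,\pi/h]$. Compactness completes the proof of the claim.

If $\theta=\zeta r_k$ with $\zeta$ large, then $\zeta\le Cr_j/r_k$ forces $k-j\ge\log\zeta/\log(\beta+1)-C$. So \eqref{eq:decay} yields, for some $\epsilon'>0$ and all $k$,
\[|\chi_k(\zeta r_k)|\le C\exp\{-\epsilon'\log^2(2+|\zeta|)\},\qquad |\zeta|\le\pi/(hr_k).\]
The first statement follows by dominated convergence in
\[\frac{\pi_k(n)}{hr_k}=\frac1{2\pi}\int_{|\zeta|\le\pi/(hr_k)}\chi_k(\zeta r_k)\,e^{-i\zeta nr_k}\,d\zeta.\]
This formula also bounds the $l$-th difference of $\pi_k$, with step $h$, by $C_lr_k^{l+1}$. Since $\pi_k(n)=0$ for $n\le0$, summing $l$ times gives the second statement.
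\end{proof}

\subsection{Conditioned trees and critical random graphs}
\begin{thm}[{\bf Tree-depth and pathwidth of conditioned trees}]\label{thm:main}
Let $W$ be tree-depth or pathwidth, with $A^*$ and $\beta$ as in Thm.~\ref{thm:att}. There is a continuous distribution function $F$ on $(0,\infty)$, determined by
\[\int_0^\infty e^{-sx}F(x)\,\frac{dx}{2\sqrt\pi\,x^{3/2}}=1-A^*(-s)-\sqrt s\qquad(0\le s\le1),\]
such that the following hold for every offspring distribution that satisfies Assumption~\ref{asm}.
\begin{description}
\item[(a)] $P(W(T_n)\le k)\le C/(nr_k)$, and $P(W(T_n)>k)\le C_l(nr_k)^l$ for each $l\ge0$.
\item[(b)] $\sup_{k\ge0}|P(W(T_n)>k)-F(nr_k)|\to0$ as $n\to\infty$.
\item[(c)] $W(T_n)/\log_\beta n\to1$ in probability, and the variance of $W(T_n)$ is bounded.
\item[(d)] Under \eqref{eq:mom}, $r_k$ may be replaced in {\rm(b)} by $c\beta^{-k}$, and
\[{\sf E}[W(T_n)]=\log_\beta(cn)+\Omega\big(\log_\beta(cn)\big)+o(1),\]
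where $\Omega(x)=\sum_{k\ge0}F(\beta^{x-k})-\sum_{k<0}\big(1-F(\beta^{x-k})\big)-x$ is continuous with period one.
\end{description}
\end{thm}
\begin{proof}
We have
\be\label{eq:bayes}
P(W(T_n)>k)=u_k\pi_k(n)/P(|T|=n).
\ee
By \eqref{eq:size}, \eqref{eq:ur} and Lem.~\ref{lem:llt}, this is at most $\min\{1,C_l(nr_k)^{l+3/2}\}$, which gives the second bound in (a).

For the first bound, code a tree by its offspring numbers in depth-first order, and let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. No code is a prefix of another. Hence a code that starts inside another one describes a descendant subtree, and two occurrences of codes of $k$-minimal trees cannot overlap. Let $\alpha_m$ be the probability that $\xi_1,\dots,\xi_m$ contains no such code. The events that this happens and such a code starts at $m+1$ are disjoint for different $m$, and have probabilities $\alpha_mr_k$. Since $\alpha_m$ is nonincreasing, $\alpha_m\le1/((m+1)r_k)$.

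By the cycle lemma \cite{Jan}, $T_n$ is coded by a cyclic shift of $(\xi_1,\dots,\xi_n)$ conditioned to have sum $n-1$. Every code occurring in this sequence describes a descendant subtree of $T_n$. By the local central limit theorem, the conditioning multiplies probabilities of events that concern the first $\lfloor n/2\rfloor$ terms by at most $C$. So $P(W(T_n)\le k)\le C\alpha_{\lfloor n/2\rfloor}$, which completes (a).

Put $F(x)=2\sqrt\pi\,x^{3/2}f(x)$. Its Laplace transform is given by \eqref{eq:lap}. Equations \eqref{eq:bayes}, \eqref{eq:size}, \eqref{eq:ur} and Lem.~\ref{lem:llt} give (b) for $nr_k$ in any compact subset of $(0,\infty)$. It follows from (a) that $0\le F(x)\le Cx$ and $0\le1-F(x)\le C/x$, and these bounds together with (a) cover the remaining $k$. For the binomial offspring distribution with parameters $(2,\frac12)$, the trees $T_n$ can be coupled to increase with $n$ \cite{LW}. Since $F$ does not depend on the offspring distribution, it is nondecreasing.

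Let $k_n=\min\{k:nr_k\le1\}$. By Thm.~\ref{thm:att}(a), $k_n\sim\log_\beta n$, and then (a) shows that $W(T_n)-k_n$ has exponential tails, uniformly in $n$. This proves (c). Part (d) follows from Thm.~\ref{thm:att}(b), the continuity of $F$, and dominated convergence in ${\sf E}[W(T_n)]=\sum_{k\ge0}P(W(T_n)>k)$ after centering at $k_n$.
\end{proof}

\begin{cor}[{\bf Critical random graphs}]\label{cor:ER}
Let $G_n$ be the Erd\H{o}s-R\'enyi graph with $n$ vertices and edge probability $1/n+\lambda n^{-4/3}$, where $\lambda\in\mathbb R$ is fixed. Then the sequence $W(G_n)-\frac23\log_\beta n$ is tight.
\end{cor}
\begin{proof}
Let the components have sizes $m_i$ and surpluses $s_i$, where the surplus is the number of edges outside a spanning tree. We use three facts from \cite{Ald,LPW}. The variables $n^{-4/3}\sum m_i^2$ are tight. So are the variables $\max s_i$. There is a tree component of size at least $\epsilon n^{2/3}$, with probability tending to one as $n\to\infty$ and then $\epsilon\to0$.

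Given its vertex set, a tree component is a uniform labeled tree. Its shape is that of $T_m$ with Poisson offspring distribution, for which $r_k\sim c\beta^{-k}$. The lower bound follows from Thm.~\ref{thm:main}(a).

Given its vertex set and its surplus $s$, a component of size $m$ is a uniform connected graph. Its depth-first spanning tree has a density proportional to $\binom Xs$ with respect to the uniform tree. Here $X$ is the area under the depth-first walk, and $m^{-3/2}X$ converges with all moments to a positive limit \cite{ABG}. So the density is bounded in $L^2$ for each $s$. By the Cauchy-Schwarz inequality and Thm.~\ref{thm:main}(a) with $l=4$, the component has width greater than $k+s$ with probability at most $C_s(mr_k)^2$. Summing over the components gives the upper bound.
\end{proof}

\section{Discussion}
The Horton-Strahler order has the exponent $4$ because its recursion involves no derivative, so that its value at $t=0$ evolves on its own. For tree-depth and pathwidth, each Taylor coefficient in $t$ depends on the next one. The exponent is then selected by the infinitely many inequalities $A\succeq0$ and $B\succeq0$, and Lem.~\ref{lem:num} uses only the first few coefficients. We know of no closed form for either value of $\beta$. Equation \eqref{eq:intro} resembles the Feigenbaum equation, whose fixed point was also constructed by a contraction estimate in a space of analytic functions \cite{Lan}. In our setting, positivity confines every backward orbit to a small set, which makes the attraction global and keeps the estimates short.

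Lemmas~\ref{lem:rec}--\ref{lem:maj} do not use the finite variance. For the invariant Galton-Watson measures of \cite{KZ}, with $Q(x)=x+q(1-x)^{1/q}$, we have $\varphi_k(w)=w^{1/q}$ at $z=1$ for every $k$. Then \eqref{eq:exact} is the iteration of a single operator. We expect that it has a unique attracting fixed point for each $q\in(\frac12,1)$, which describes both widths in the corresponding stable domain of attraction. We have not proved this, as the estimates in Lems.~\ref{lem:td} and~\ref{lem:pw} are specific to $q=\frac12$.

\end{document}
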